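# A short proof of the Guo–Jiao existence theorem in Minkowski space, on arbitrary domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Jiao solved the Dirichlet problem for spacelike graphs with prescribed $\det(g^{-1}(Hg-h))$ over convex, strictly mean convex domains, assuming a subsolution. We give a short proof that needs no condition on the shape of the domain. The mixed and double normal boundary estimates both follow from one lemma, proved by matching a vector field along the boundary with a Killing field.

## 1. Introduction

Let $n\ge2$, and let $\mathbb R^{n,1}$ carry the metric $\langle\cdot,\cdot\rangle=dx_1^2+\dots+dx_n^2-dx_{n+1}^2$. Let $\Omega\subset\mathbb R^n$ be a bounded domain with smooth boundary. If $u\in C^2(\overline\Omega)$ and $|Du|<1$ on $\overline\Omega$, the graph $M$ of $u$ has metric, upward unit normal and second fundamental form
$$g=I-Du\otimes Du,\qquad \nu=v\,(Du,1),\qquad h=v\,D^2u,\qquad\text{where } v=(1-|Du|^2)^{-1/2}.$$
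Let $\kappa_i$ be the principal curvatures and $H=\sum\kappa_i$. The tensor $\eta=Hg-h$ has eigenvalues $\lambda_i=H-\kappa_i$. We call $u$ *admissible* if $\eta>0$ on $\overline\Omega$. Equivalently, $h$ has positive trace on every tangent $(n-1)$-plane. The problem is
$$K[u]:=\lambda_1\cdots\lambda_n=\psi(x,u)\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega. \tag{1}$$

**Theorem 1.** *Let $\Omega$ be any bounded domain with smooth boundary. Let $\varphi\in C^\infty(\partial\Omega)$, and let $\psi\in C^\infty(\overline\Omega\times\mathbb R)$ satisfy $\psi>0$ and $\psi_z\ge0$. Suppose there is an admissible $\underline u\in C^2(\overline\Omega)$ with*
$$K[\underline u]\ge\psi(x,\underline u)\ \text{ in }\Omega,\qquad \underline u=\varphi\ \text{ on }\partial\Omega.$$
*Then (1) has a unique admissible solution $u\in C^\infty(\overline\Omega)$.*

It is enough to assume $\eta>0$ for $\underline u$ in $\Omega$. The positive lower bound on $K[\underline u]$ then gives $\eta>0$ on $\overline\Omega$.

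### Previous results

Guo and H. Jiao [11, Theorem 1.1] proved Theorem 1 when $\Omega$ is convex and "admissible", which means that $\partial\Omega$ has positive mean curvature. For $n=2$, (1) is the Gauss curvature equation, treated by Delanoë [8] and, on non-convex domains, by Guan [10]. For $n\ge3$, I know of no proof other than the one in [11].

Later work concerns other operators. Guo and Y. Jiao [12] treat $(\sigma_k/\sigma_l)(\lambda)$ on general domains, but only for $k<n$. Their argument uses a uniform ellipticity that fails for (1). B. Wang [18] treats the scalar curvature equation on convex domains.

### What is new

Theorem 1 contains the theorem of [11] and removes both geometric hypotheses on $\Omega$. The main contribution is a simpler proof of the a priori estimates.

* **Boundary second derivatives.** This is the longest part of [11]. It rests on two differential inequalities for quadratically corrected first derivatives, in the manner of Ivochkina [13]. The proof of one is omitted there as similar to earlier work, and the other takes a four-case analysis. Here both are replaced by Lemma 5, which uses only the exact identity (5) and the maximum principle.
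* **Gradient.** In [11] the upper barrier comes from the Bartnik–Simon existence theorem [2]. Here no upper barrier is needed.
* **Global second derivatives.** In [11] the largest principal curvature is estimated using the Andrews–Gerhardt formula and a splitting of the third-order terms. Here we estimate $H$. For $n\ge3$ the third-order term from the equation is discarded, and for $n=2$ it is used in one Cauchy–Schwarz inequality.

The only analytic results we quote are the strong maximum principle, Schauder theory and the Evans–Krylov estimate. The interior Pogorelov estimate of [11] is not needed and is not reproved.

### Ideas taken from elsewhere

The test function in §3 is that of Bayard [3] and [11]. Examining it at a boundary maximum follows an idea of Bartnik [1]. The barrier in Lemma 4 adapts that of Guan [10]. Infinitesimal rotations were used for mixed derivatives by Caffarelli, Nirenberg and Spruck [5, 6]. Minimizing a tangential quantity over the boundary is the method of Ivochkina, Lin and Trudinger [14, 16], also used in [11]. The final eigenvalue count in §5 is a version of one by Chu and Jiao [7].

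## 2. Preliminaries

For fixed $Du$, the tensor $\eta$ is linear in $D^2u$. So the admissible Hessians form a convex set, on which $\log K$ is concave. The operator is elliptic because
$$f_i:=\frac{\partial\log K}{\partial\kappa_i}=\sum_{j\ne i}\frac1{\lambda_j}>0 .$$

**Lemma 2 (comparison).** *Under the hypotheses of Theorem 1, every admissible solution $u$ of (1) satisfies $u\ge\underline u$.*

*Proof.* Suppose $w=\underline u-u$ has a positive maximum. At any maximum point $Du=D\underline u$, so near that point all convex combinations of $u$ and $\underline u$ are admissible. Near that point we also have $\log K[\underline u]\ge\log K[u]$, because $\psi_z\geq0$. Integrating along the segment from $u$ to $\underline u$ gives an elliptic inequality $a^{ij}w_{ij}+b^iw_i\ge0$ with continuous coefficients. By the strong maximum principle, the set of maximum points is open. It is also closed in $\Omega$, which contradicts $w=0$ on $\partial\Omega$. ∎

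Applied to two solutions, Lemma 2 gives uniqueness. Since $|Du|<1$, every solution satisfies $|u|\le z_0:=\max|\varphi|+\operatorname{diam}\Omega$. Sections 3–5 prove the following estimate.

**Proposition 3.** *Let $u\in C^\infty(\overline\Omega)$ be an admissible solution of (1). Suppose $u\ge\underline u$, where $\underline u\in C^2(\overline\Omega)$ is admissible and equals $\varphi$ on $\partial\Omega$. Then $v+|D^2u|\le C$.*

Here and below, $C$ and $c$ are positive constants depending only on $\Omega$, $\varphi$, $\underline u$ and a bound for the $C^2$ norm of $\ell:=\log\psi$ on $\overline\Omega\times[-z_0,z_0]$.

### The linear operator

Let $\nabla$ be the connection of $M$ and $D$ the flat connection. We use orthonormal frames $e_i$ on $M$. The position vector $X$ satisfies $\nabla_{ij}X=h_{ij}\nu$, we have $D_{e_i}\nu=h_{ij}e_j$, and $\nabla_kh_{ij}$ is totally symmetric (Codazzi).

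Let $F^{ij}=\partial\log K/\partial h_{ij}$, which equals $f_i\delta_{ij}$ in a principal frame. Put
$$L=F^{ij}\nabla_{ij},\qquad T=\sum_j\frac1{\lambda_j},\qquad Q=\sum_if_i\kappa_i^2\ge0 .$$
Then $\sum f_i=(n-1)T$ and $\sum\lambda_i=(n-1)H$. The arithmetic–geometric mean inequality and $\lambda_i>0$ give
$$T\ge c,\qquad H\ge c,\qquad \lambda_i,\ |\kappa_i|\le(n-1)H. \tag{2}$$

In a principal frame, let $\Pi_j$ be the span of the $e_i$ with $i\ne j$. For any symmetric form $B$ we have $F^{ij}B_{ij}=\sum_j\lambda_j^{-1}\operatorname{tr}_{\Pi_j}B$. In particular $F^{ij}h_{ij}=n$. A function $\Phi$ on the ambient space satisfies $\nabla_{ij}\Phi=D^2\Phi(e_i,e_j)+h_{ij}\,d\Phi(\nu)$, so
$$L\Phi=\sum_j\frac{\operatorname{tr}_{\Pi_j}D^2\Phi}{\lambda_j}+n\,d\Phi(\nu). \tag{3}$$

### Killing fields

Let $Z(X)=Z_0+AX$, where $A$ is skew-adjoint for $\langle\cdot,\cdot\rangle$, and let $w=\langle Z,\nu\rangle$. Then
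$$\nabla_iw=\langle Ae_i,\nu\rangle+h_{ik}\langle Z,e_k\rangle. \tag{4}$$
Differentiate again and evaluate in a principal frame. The terms of $\nabla_{ii}w$ containing $A$ explicitly are multiples of $\langle A\nu,\nu\rangle=0$ and $\langle Ae_i,e_i\rangle=0$. By the Codazzi equation, what remains is
$$\nabla_{ii}w=\kappa_i^2w+\sum_k\nabla_kh_{ii}\,\langle Z,e_k\rangle .$$
Differentiating (1) gives $F^{ij}\nabla_kh_{ij}=\nabla_k\ell$. Hence
$$(L-Q)w=\langle Z,\nabla\ell\rangle. \tag{5}$$
Since $Q\ge0$, the operator $L-Q$ obeys the maximum principle. Here the Lorentzian signature helps: in Euclidean space the corresponding operator is $L+Q$.

### The boundary

The boundary $\Sigma$ of $M$ is the graph of $\varphi$. It is a smooth compact spacelike submanifold of codimension two, and it does not depend on $u$. Write $\top$ and $\perp$ for the orthogonal projections onto its tangent and normal spaces. Let $\mathrm{II}$ be its vector-valued second fundamental form, and put $\mathbf H=-\operatorname{tr}\mathrm{II}$.

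Along $\Sigma$ we use frames in which $e_\alpha$ $(\alpha<n)$ is tangent to $\Sigma$ and $e_n$ points into $M$. Then
$$h_{\alpha\beta}=-\langle \mathrm{II}(e_\alpha,e_\beta),\nu\rangle,\qquad \mu:=\eta_{nn}=\sum_{\alpha<n}h_{\alpha\alpha}=\langle\mathbf H,\nu\rangle. \tag{6}$$

## 3. The gradient estimate

Let $E=(0,\dots,0,1)$, so that $v=-\langle E,\nu\rangle$ and $|\nabla u|^2=v^2-1$. Formula (3) with $\Phi=x_{n+1}$, and (4) and (5) with $Z=-E$, give
$$Lu=nv,\qquad \nabla_iv=h_{ij}\nabla_ju,\qquad Lv=Qv+\langle\nabla u,\nabla\ell\rangle .$$
The vector $\nu$ and all unit tangent vectors of $M$ have Euclidean length at most $\sqrt2\,v$. In particular $|\nabla\ell|\le Cv$. Therefore, in a principal frame,
$$L\log v=\sum_if_i\kappa_i^2\Big(1-\frac{(\nabla_iu)^2}{v^2}\Big)+\frac{\langle\nabla u,\nabla\ell\rangle}{v}\ge-Cv .$$
By (6) and $H>0$, there is a constant $C_0$ such that on $\Sigma$
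$$h(\tau,\tau)\le C_0v|\tau|^2\quad(\tau\in T\Sigma),\qquad h_{nn}>-\mu\ge-C_0v .$$

Fix $B\ge2C_0$ so large that $P=\log v+Bu$ satisfies $LP>0$. Then $P$ attains its maximum at some $p\in\Sigma$, and it suffices to bound $v(p)$. At $p$ write $\nabla u=\tau+ae_n$. Here $\tau$ is the gradient of $\varphi$ on $\Sigma$, so $|\tau|\le C$.

Let $\rho(x)=\operatorname{dist}(x,\partial\Omega)$. Since $\langle\nabla u,\nabla\rho\rangle=v^2Du\cdot D\rho$, the number $a$ has the sign of $Du\cdot D\rho$.

If $a\le0$, then $u\geq\underline u$ gives $D\underline u\cdot D\rho\le Du\cdot D\rho\le0$. The tangential derivatives of $u$ and $\underline u$ agree, so $|Du|\le|D\underline u|$ at $p$.

If $a>0$, the vector $\zeta=ae_n-\tau$ points into $M$, so
$$0\ge v\nabla_\zeta P=a^2h_{nn}-h(\tau,\tau)+Bv\,(a^2-|\tau|^2)\ge v\big[(B-C_0)a^2-(B+C_0)|\tau|^2\big].$$
Thus $a^2\le3|\tau|^2$, and $v(p)^2=1+|\tau|^2+a^2\le C$.

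In both cases $v\le C$ on $M$. That is, $|Du|\le\theta$ for a controlled constant $\theta<1$. From now on $\nu$, the unit tangent vectors of $M$, and the entries $h_{\alpha\beta}$ in (6) are bounded.

## 4. Second derivatives on the boundary

### A barrier

**Lemma 4.** *For a controlled $\delta>0$ there is a $C^2$ function $b\ge0$ on $M_\delta=M\cap\{\rho\le\delta\}$ such that $b=0$ on $\Sigma$, $|\nabla b|\le C$ and $Lb\le-cT$.*

*Proof.* Let $W=\underline u(x)-x_{n+1}$. Consider the pairs $(x,\Pi)$, where $x\in\overline\Omega$ and $\Pi$ is an $(n-1)$-dimensional subspace orthogonal to some vector $(\xi,1)$ with $|\xi|\le\theta$. These pairs form a compact set, and each $\Pi$ is spacelike.

If $dW$ vanishes on $\Pi$, then $\Pi$ is tangent to the graph of $\underline u$, and admissibility gives $\operatorname{tr}_\Pi D^2W>0$. By compactness there are $k,c_1>0$ such that, for all these pairs,
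$$\operatorname{tr}_\Pi\big(D^2W+k\,dW\otimes dW\big)\ge4c_1 .$$

For large $N$ put $\delta=N^{-2}$ and
$$b=\frac{1-e^{kW}}k+N\rho(\delta-\rho).$$
On $M_\delta$ the function $\rho$ is smooth and $-2\delta\le W\le0$. So $b\ge0$ there, $b=0$ on $\Sigma$, and $db$ is bounded independently of $N$. Moreover
$$-D^2b=e^{kW}\big(D^2W+k\,dW\otimes dW\big)+2N\,d\rho\otimes d\rho+O(1/N).$$
For large $N$, the traces $s_j=-\operatorname{tr}_{\Pi_j}D^2b$ in a principal frame therefore satisfy
$$s_j\ge c_1+2N\sum_{i\ne j}(\nabla_i\rho)^2 .$$
Since $|\nabla\rho|\ge|D\rho|=1$, some $s_j$ is at least $N$. Put $S=\sum s_j/\lambda_j$. Then $S\ge c_1T$, and the arithmetic–geometric mean inequality gives
$$S\ge n\big(c_1^{n-1}N/\psi\big)^{1/n}.$$
By (3), $Lb\le-S+C$ with $C$ independent of $N$. Fix $N$ so large that $S\ge2C$. Then $Lb\le-S/2\le-c_1T/2$. ∎

### The main lemma

**Lemma 5.** *Let $Y:\Sigma\to\mathbb R^{n,1}$ be smooth. Suppose $\langle Y,\nu\rangle\ge0$ on $\Sigma$, with equality at $p$, so that $Y(p)\in T_pM$. Then*
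$$h\big(Y(p),e_n\big)\ge-C\,\|Y\|_{C^2(\Sigma)} .$$

*Proof.* We may assume $\|Y\|_{C^2(\Sigma)}=1$. Using the projections at $p$, define a linear map $J$ of $\mathbb R^{n,1}$ by $J\xi=(D_{\xi^\top}Y)^\perp$. Its range is normal to $\Sigma$, so its adjoint $J^*$ vanishes on $T_p\Sigma$. Hence $A=J-J^*$ is skew-adjoint and bounded, and $A\xi=(D_\xi Y)^\perp$ for $\xi\in T_p\Sigma$. Put
$$Z(X)=Y(p)+A(X-p),\qquad w=\langle Z,\nu\rangle,\qquad r=|x-x(p)|.$$

The field $Z-Y$ vanishes at $p$. So the derivative of $(Z-Y)^\perp$ at $p$ in a direction $\xi\in T_p\Sigma$ is $(A\xi-D_\xi Y)^\perp=0$. By Taylor's theorem on the fixed compact manifold $\Sigma$, we get $(Z-Y)^\perp=O(r^2)$. Since $\nu$ is bounded and normal to $\Sigma$,
$$w=\langle Y,\nu\rangle+\langle(Z-Y)^\perp,\nu\rangle\ge-C_1r^2\quad\text{on }\Sigma .$$
On the rest of $\partial M_\delta$ we have $r\ge\delta$ and $|w|\le C$. After enlarging $C_1$, the inequality $w\ge-C_1r^2$ holds on all of $\partial M_\delta$.

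Let $\Theta=w+C_1r^2+C_2b$. By (2) and (3), $L(r^2)\le CT$. Using (5), Lemma 4 and the signs $Q,b\ge0$, we find
$$(L-Q)\Theta\le C+CC_1T-cC_2T<0$$
for a large controlled $C_2$. So $\Theta$ has no negative interior minimum. As $\Theta\ge0$ on $\partial M_\delta$, it follows that $\Theta\ge0$ on $M_\delta$.

Since $\Theta(p)=0$, we obtain $\nabla_n\Theta(p)\ge0$, and hence $\nabla_nw(p)\ge-C$. By (4), $\nabla_nw(p)=\langle Ae_n,\nu\rangle+h(Y(p),e_n)$, and the first term is bounded. ∎

### Mixed derivatives

Fix $p\in\Sigma$ and $\alpha<n$. Let $Y$ be the projection of the constant vector $\pm e_\alpha(p)$ onto the tangent spaces of $\Sigma$. Then $\langle Y,\nu\rangle\equiv0$, and Lemma 5 gives
$$|h_{\alpha n}|\le C\quad\text{on }\Sigma. \tag{7}$$

### The double normal derivative

We first show that $\mu\ge c$ on $\Sigma$. Let $m=\min_\Sigma\mu/v$, attained at $p$. By admissibility and (6), $0<m\le C$.

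Underlined quantities refer to the graph of $\underline u$. This graph also has boundary $\Sigma$, so $\underline\mu=\langle\mathbf H,\underline\nu\rangle>0$. Put $2c_0=\min_\Sigma\underline\mu/\underline v$. If $m\ge c_0$ there is nothing to prove, so suppose $m<c_0$.

The field $Y=\mathbf H+mE$ is bounded in $C^2(\Sigma)$. It satisfies $\langle Y,\nu\rangle=\mu-mv\ge0$, with equality at $p$. Write $Y(p)=\tau+ye_n$, where $\tau=Y(p)^\top$ is bounded. Lemma 5 and (7) give
$$y\,h_{nn}(p)\ge-C .$$
To find the sign and size of $y$, pair $Y(p)$ with $\underline\nu$:
$$c_0\le\frac{\underline\mu}{\underline v}-m=\frac{\langle Y,\underline\nu\rangle}{\underline v}=y\,\big\langle e_n,(D\underline u,1)\big\rangle=-y\,\nabla_n(u-\underline u).$$
Since $0\le\nabla_n(u-\underline u)\le C$, this forces $y\le-c$. Hence $h_{nn}(p)\le C$, and so $H(p)\le C$.

By (2), all $\lambda_i(p)\le C$. Their product is $\psi\ge c$, so all $\lambda_i(p)\ge c$. Therefore $\mu(p)=\eta_{nn}(p)\ge c$, which gives $m\ge c$. This proves $\mu\ge c$ on $\Sigma$.

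At any point of $\Sigma$ we have $\eta_{\alpha\beta}=H\delta_{\alpha\beta}+O(1)$, $\eta_{\alpha n}=O(1)$ and $c\le\eta_{nn}=\mu\le C$. If $H\ge1$, expanding the determinant gives
$$\psi=\det(\eta_{ij})\ge cH^{n-1}-CH^{n-2}.$$
Consequently
$$H\le C\quad\text{on }\Sigma. \tag{8}$$

## 5. Second derivatives in the interior

We work in a principal frame. Applying the Laplacian of $M$ to $\log\det(\eta_{ij})=\ell$ gives
$$\sum_if_i\,\Delta h_{ii}=\Delta\ell+R,\qquad R:=\sum_{i,j,k}\frac{(\nabla_k\eta_{ij})^2}{\lambda_i\lambda_j}\ge0 .$$
The principal planes of $M$ have sectional curvature $-\kappa_i\kappa_j$. Commuting derivatives and using the Codazzi equation gives Simons' identity (compare [17]):
$$\nabla_{ii}H=\Delta h_{ii}+H\kappa_i^2-|h|^2\kappa_i .$$
Thus $LH=\Delta\ell+R+HQ-n|h|^2$. Since $\Delta\ell\ge-C(1+H)$, (2) yields
$$LH\ge R+HQ-CH^2 .$$

Let $q=|x|^2/2$. For a unit tangent vector $e$ we have $D^2q(e,e)=1+(\nabla_eu)^2\ge1$. So by (3) and the gradient estimate,
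$$Lq\ge T-C,\qquad \sum_if_i(\nabla_iq)^2\le C_3T .$$

Consider a maximum point of $\log H+\beta q$, where $\beta>0$ is chosen below. It suffices to bound $H$ at this point, and by (8) we may assume that the point is interior. There $\nabla H/H=-\beta\nabla q$ and
$$0\ge Q+\beta(T-C)-CH+\Big[\frac RH-\sum_if_i\frac{(\nabla_iH)^2}{H^2}\Big], \tag{9}$$
with $C$ independent of $\beta$.

**The case $n\ge3$.** The bracket is at least $-\beta^2C_3T$. Taking $\beta=1/(2C_3)$ gives
$$Q+T\le CH .$$
Let $\lambda_1$ be the smallest $\lambda_i$. For $i\ge2$ we have $f_i\ge1/\lambda_1\ge\psi^{-1/n}\ge c$, so $\kappa_i^2\le CQ\le CH$. If $H$ is large, it follows that $\lambda_i=H-\kappa_i\ge H/2$ for all $i\ge2$. Then
$$CH\ge T\ge\frac1{\lambda_1}=\frac{\lambda_2\cdots\lambda_n}{\psi}\ge cH^{n-1},$$
and so $H\le C$.

**The case $n=2$.** Now $\lambda_1=\kappa_2$, $\lambda_2=\kappa_1$, $f_i=1/\kappa_i$ and $T=H/\psi$. Keep only the terms with $k=j$ below, and use the Codazzi equation and the Cauchy–Schwarz inequality:
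$$R=\sum_{i,j,k}\frac{(\nabla_kh_{ij})^2}{\kappa_i\kappa_j}\ge\sum_i\frac1{\kappa_i}\sum_j\frac{(\nabla_ih_{jj})^2}{\kappa_j}\ge\sum_if_i\frac{(\nabla_iH)^2}{H}.$$
So the bracket in (9) is nonnegative, and $\beta(H/\psi-C)\le CH$. Fixing $\beta$ large gives $H\le C$.

In both cases $H\le C$ on $M$. By (2), $h$ is bounded, and therefore so is $D^2u$. This proves Proposition 3. ∎

## 6. Proof of Theorem 1

Uniqueness was shown in §2. For existence we use the continuity method and the following standard form of the global Evans–Krylov estimate ([4, 15]; see also [9, Chapter 17]).

> Let $G(x,u,Du,D^2u)$ be smooth, elliptic and concave in $D^2u$ on an open set of 2-jets that is convex in the Hessian variable. Consider solutions $u\in C^\infty(\overline\Omega)$ of $G=0$ with fixed smooth boundary values, whose 2-jets lie in a fixed compact subset of that set. They are uniformly bounded in $C^{2,\gamma}(\overline\Omega)$ for some $\gamma>0$. The bound is uniform over compact families of such $G$.

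Since $\underline u$ is only $C^2$, we first construct a smooth starting point. Take $w_k\in C^\infty(\overline\Omega)$ with $w_k\to\underline u$ in $C^2(\overline\Omega)$. Let $\pi$ be the nearest-point projection onto $\partial\Omega$. Let $\chi$ be a smooth cutoff, supported in a thin collar of $\partial\Omega$ and equal to $1$ on $\partial\Omega$. The smooth functions
$$w_k+\chi\cdot\big((\varphi-w_k)\circ\pi\big)$$
equal $\varphi$ on $\partial\Omega$ and converge to $\underline u$ in $C^2$. So one of them, which we call $u_0$, is admissible.

Choose a constant $\varepsilon>0$ with $\varepsilon\le K[u_0]$ and $\varepsilon\le K[\underline u]$ on $\overline\Omega$. Define
$$\psi_t(x,z)=\begin{cases}(1-t)K[u_0](x)+t\varepsilon,&0\le t\le1,\\ (2-t)\varepsilon+(t-1)\psi(x,z),&1\le t\le2.\end{cases}$$
Each $\psi_t$ is smooth, positive and nondecreasing in $z$. The function $u_0$ is a subsolution for $t\le1$, and $\underline u$ is a subsolution for $t\ge1$. Let $\mathcal I$ be the set of $t\in[0,2]$ for which (1), with right side $\psi_t$, has an admissible solution in $C^\infty(\overline\Omega)$. Then $0\in\mathcal I$.

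*The set $\mathcal I$ is open.* At an admissible solution, the linearization of $\log K[u]-\log\psi_t(x,u)$ is uniformly elliptic, with zeroth-order coefficient $-\partial_z\log\psi_t\le0$. For $0<\alpha<1$ it is therefore an isomorphism from the $C^{2,\alpha}(\overline\Omega)$ functions vanishing on $\partial\Omega$ onto $C^\alpha(\overline\Omega)$ [9, Theorem 6.14]. The implicit function theorem gives admissible solutions for nearby $t$. They are smooth on $\overline\Omega$ by Schauder theory.

*The set $\mathcal I$ is closed.* Lemma 2 and Proposition 3, applied with $u_0$ or with $\underline u$, bound $v$ and $D^2u$ uniformly for $t\in\mathcal I$. Since $\prod\lambda_i=\psi_t\ge c$, we also have $\lambda_i\ge c$. So the 2-jets of the solutions lie in a compact set of admissible jets. The Evans–Krylov and Schauder estimates give uniform bounds in every $C^k(\overline\Omega)$. By the Arzelà–Ascoli theorem, $\mathcal I$ is closed.

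Hence $2\in\mathcal I$, and Theorem 1 is proved. ∎

**Example.** The hypotheses can be met on every smooth bounded domain. The hyperboloid $\underline u=\sqrt{1+|x|^2}$ has $K[\underline u]=(n-1)^n$. So Theorem 1 applies with $\varphi=\underline u|_{\partial\Omega}$ and any smooth $\psi(x)$ satisfying $0<\psi\le(n-1)^n$ on $\overline\Omega$.
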